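\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Rp}{\mathbb R^n_+}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\supp}{\operatorname{supp}}

\title[Hardy spaces and Riesz transforms for Bessel operators]
{Hardy spaces and higher order Riesz transforms for Bessel operators
via reflection and transplantation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta_\nu$, $\nu\in(-1/2,\infty)^n$, be the Bessel operator on
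$(0,\infty)^n$. We give short proofs of the theorems of T.~A.~Bui on the
atomic description of the Hardy spaces of $\Delta_\nu$, on their duals, and
on the higher order Riesz transforms, for the full range of parameters.
A reflection of high order, combined with Taylor's formula in the time
variable, carries the Hardy space of $\Delta_\nu$ into the Euclidean one.
Each Riesz transform is a finite sum of operators intertwining two Bessel
semigroups, so that one estimate on atoms serves for all the theorems.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, $\Rp=(0,\infty)^n$ and $\nu\in(-1/2,\infty)^n$. We are concerned
with the Bessel operator and its associated derivatives,
\[
\Delta_\nu=\sum_{j=1}^n\Big(-\partial_j^2+\frac{\nu_j^2-1/4}{x_j^2}\Big),
\qquad \delta_{\nu_j}=\partial_j-\frac{\nu_j+1/2}{x_j}.
\]
The Hankel transform
\[
\cH_\nu f(x)=\int_{\Rp}\varphi^\nu(x,\xi)f(\xi)\,d\xi,\qquad
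\varphi^\nu(x,\xi)=\prod_{j=1}^n(x_j\xi_j)^{1/2}J_{\nu_j}(x_j\xi_j),
\]
has a bounded kernel and is a unitary involution of $L^2(\Rp)$. As a
self-adjoint operator, $\Delta_\nu$ is $\cH_\nu|\xi|^2\cH_\nu$. Put
\[
\gamma=\min_j\nu_j+\tfrac12,\qquad \rho(x)=\tfrac1{16}\min_jx_j .
\]
A \emph{ball} is a set $B=B(x_0,r)=\{x\in\Rp:|x-x_0|<r\}$ with $x_0\in\Rp$;
thus $|B|\sim r^n$. It is \emph{small} if $r<\rho(x_0)$, and \emph{large}
otherwise. For $0<p\le1$ we always write $s=n(1/p-1)$, so that
$p>n/(n+\gamma)$ means $s<\gamma$.

Our purpose is to give simpler proofs of the four main theorems of Bui
\cite{B}, which we now state.

\medskip
\noindent\textbf{Hardy spaces and their duals.}
Let $\cM_\nu f=\sup_{t>0}|e^{-t\Delta_\nu}f|$. The space $H^p_{\Delta_\nu}$
is the completion of
$\mathbb H^p_{\Delta_\nu}=\{f\in L^2(\Rp):\cM_\nu f\in L^p(\Rp)\}$ in the
quasi-norm $\|\cM_\nu f\|_p$.

\begin{defn}
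A \emph{$(p,\rho)$-atom} is a function $a$ supported in a ball $B$, with
$|a|\le|B|^{-1/p}$, whose moments of order at most $\lfloor s\rfloor$ vanish
if $B$ is small. Let $\mathbb H^p_\rho$ consist of the sums
$f=\sum\lambda_ja_j$, convergent in $L^2(\Rp)$, with $(p,\rho)$-atoms $a_j$
and $(\lambda_j)\in\ell^p$. Its completion in the quasi-norm
$\|f\|_{H^p_\rho}=\inf\|(\lambda_j)\|_{\ell^p}$ is denoted by $H^p_\rho$.
\end{defn}

\begin{thm}\label{thm:hardy}
If $\frac n{n+\gamma}<p\le1$, then $H^p_{\Delta_\nu}=H^p_\rho$, and the two
quasi-norms are equivalent.
\end{thm}

The case $n=p=1$ is due to Betancor, Dziuba\'nski and Torrea \cite{BDT}. Atoms
of this kind appear in Miyachi's theory of Hardy spaces on open sets
\cite{Mi}; see also \cite{CKS}, and \cite{BDL} for the connection with
Dirichlet heat semigroups. On the half-line, atomic spaces with $p<1$ and
their duals were studied by means of odd extensions in \cite{BCS}.

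\begin{defn}
For $M\in\N$, let $P^M_Bg$ be the orthogonal projection of $g$ in $L^2(B)$
onto the polynomials of degree at most $M$. The space $BMO^{s,M}_\rho$
consists of the functions $g$ on $\Rp$ for which
\[
\|g\|_{BMO^{s,M}_\rho}
=\sup_{B\text{ small}}\frac{\|g-P^M_Bg\|_{L^2(B)}}{|B|^{s/n+1/2}}
+\sup_{B\text{ large}}\frac{\|g\|_{L^2(B)}}{|B|^{s/n+1/2}}<\infty .
\]
\end{defn}

\begin{thm}\label{thm:dual}
If $\frac n{n+\gamma}<p\le1$ and $M\ge\lfloor s\rfloor$, then
$(H^p_{\Delta_\nu})^*=BMO^{s,M}_\rho$ with equivalent norms. The pairing is
$\int fg$ when $f\in L^2(\Rp)$ has bounded support.
\end{thm}

In particular $M$ may be dropped from the notation.

\medskip
\noindent\textbf{Higher order Riesz transforms.}
For $k\in\N^n\setminus\{0\}$ let
$\delta_\nu^k=\delta_{\nu_1}^{k_1}\cdots\delta_{\nu_n}^{k_n}$ and
$R_k=\delta_\nu^k\Delta_\nu^{-|k|/2}$. This operator is defined at first on
the dense class of $f$ with $\cH_\nu f\in C_c^\infty(\Rp)$. The subject goes
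back to Muckenhoupt and Stein \cite{MS}; the case $n=k=1$ is treated in
\cite{BBFMT}.

\begin{thm}\label{thm:CZ}
$R_k$ is a Calder\'on--Zygmund operator. It has norm at most $1$ on
$L^2(\Rp)$, its kernel satisfies $|R_k(x,y)|\lesssim|x-y|^{-n}$, and
\begin{equation}\label{eq:holder}
|R_k(x,y)-R_k(x,y')|+|R_k(y,x)-R_k(y',x)|
\lesssim\Big(\frac{|y-y'|}{|x-y|}\Big)^{\gamma\wedge1}\frac1{|x-y|^n}
\end{equation}
for $|y-y'|\le|x-y|/2$. More generally, let $N\in\N$,
$\theta=\gamma\wedge(N+1)$ and $|x-x_0|\ge2r$. Then each of $R_k(x,\cdot)$ and
$R_k(\cdot,x)$ differs on $B(x_0,r)$ from a polynomial of degree at most $N$
by $O(r^\theta|x-x_0|^{-n-\theta})$.
\end{thm}

In \cite{B} the estimate \eqref{eq:holder} is stated with exponent $\gamma$
and proved with exponent $\gamma\wedge1$. The truncation is necessary
(Remark~\ref{rem:exponent}). The last assertion of Theorem~\ref{thm:CZ}
expresses smoothness of order $\gamma$ when $\gamma>1$.

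\begin{thm}\label{thm:bounded}
If $\frac n{n+\gamma}<p\le1$, then $R_k$ is bounded {\rm(i)} on $H^p_\rho$
and {\rm(ii)} on $BMO^s_\rho$.
\end{thm}

The proofs in \cite{B} follow the scheme developed for Laguerre expansions in
\cite{BD}. Derivatives of the heat kernel are estimated by several inductions
over different regions. Theorem~\ref{thm:hardy} rests on the decomposition
of Song and Yan \cite{SY} into atoms adapted to the operator, whose moments
must then be corrected. Duality uses finite propagation speed and Carleson
measures. The $L^2$ bound for $R_k$ takes a further induction, and the two
parts of Theorem~\ref{thm:bounded} are proved by different methods.

We replace these steps by two observations. First, a test function that
vanishes to high order on $\partial\Rp$ is insensitive to the singular
potential. Its pairing with $f$ can therefore be read off from
$e^{-t\Delta_\nu}f$ by Taylor's formula in $t$. Reflection produces such test
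functions, and so extends $f$ to an element of $H^p(\R^n)$.
Theorems~\ref{thm:hardy} and~\ref{thm:dual} then come from the Euclidean
theory by restriction. Second, $R_k$ is a finite combination of operators $T$
with $e^{-t\Delta_{\nu+m}}T=Te^{-t\Delta_\nu}$. The identity, these operators
and their adjoints can thus be tested on atoms in a single computation. No
result on Hardy spaces associated with operators is used.

Several ingredients are borrowed. The use of Poisson's integral in
Lemma~\ref{lem:one}, and the expansion in Lemma~\ref{lem:rec}(i), are due to
Betancor, Castro and Nowak \cite[Lemmas 3.3 and 3.4]{BCN}, who work with the
measure $\prod x_j^{2\nu_j+1}dx$. The reflection is that of Hestenes
\cite{He}. The proof of \eqref{eq:peetre} is the argument of Str\"omberg and
Torchinsky \cite[Ch.~V]{ST}, also used in \cite{SY}. The idea of measuring
$R_kf$ with a semigroup of larger index is taken from \cite{B}. For Hankel
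transplantation on $H^1$, see Kanjin \cite{K}.

Throughout, $\N=\{0,1,\dots\}$ and $a\wedge b=\min\{a,b\}$. Constants implied
by $\lesssim$ and $\sim$ depend only on $n,\nu,p$ and on fixed indices such as
$k,\alpha,M,N$. We write $\cM_{HL}$ for the Hardy--Littlewood maximal operator
on $\R^n$, and extend functions on $\Rp$ by zero when necessary.

\section{Kernel estimates}

For $k\in\N^n$ let $\cI_k=\{m\in\N^n:k-m\in2\N^n\}$. For $m\in\cI_k$ and
$t>0$ put
\[
h_t^{k,m}(x,y)=\int_{\Rp}\varphi^{\nu+m}(x,\xi)\,\xi^ke^{-t|\xi|^2}
\varphi^\nu(y,\xi)\,d\xi .
\]
Then $p_t=h_t^{0,0}$ is the kernel of $e^{-t\Delta_\nu}$. The derivative
$\delta_\nu$ always acts in the first variable.

\subsection{One dimension}
Here $n=1$ and $\gamma=\nu+1/2$.

\begin{lem}\label{lem:rec}
Let $k\in\N$.
\begin{enumerate}[\rm(i)]
\item There are real numbers $c_{k,m}$ with $\sum_m|c_{k,m}|\le1$ such that
\begin{equation}\label{eq:expand}
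\delta_\nu^k\varphi^\nu(x,\xi)
=\xi^k\sum_{m\in\cI_k}c_{k,m}\varphi^{\nu+m}(x,\xi).
\end{equation}
\item For $m\in\cI_k$, the kernel $h_t^{k,m}$ is a linear combination, with
constant coefficients, of the kernels $\delta_\nu^{k-2j}\partial_t^jp_t$,
$0\le2j\le k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa_0=0$, and $\kappa_m=m/(2\nu+2m)\in(0,1)$ for $m\ge1$. The
recurrences $J_\mu'=\mu z^{-1}J_\mu-J_{\mu+1}$ and
$2\mu z^{-1}J_\mu=J_{\mu-1}+J_{\mu+1}$ \cite[\S3.2]{W} give
\[
\delta_\nu\varphi^{\nu+m}
=\frac mx\varphi^{\nu+m}-\xi\varphi^{\nu+m+1}
=\xi\big[\kappa_m\varphi^{\nu+m-1}-(1-\kappa_m)\varphi^{\nu+m+1}\big],
\]
where terms with the factor $\kappa_0$ are omitted. Iteration yields (i).
Since $\partial_th_t^{k,m}=-h_t^{k+2,m}$, the same identity gives
\[
(1-\kappa_m)h_t^{m+1,m+1}=-\delta_\nu h_t^{m,m}-\kappa_m\partial_th_t^{m-1,m-1}.
\]
This proves (ii) for $k=m$ by induction. In general,
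$h_t^{m+2j,m}=(-\partial_t)^jh_t^{m,m}$.
\end{proof}

\begin{lem}\label{lem:one}
For $k,\alpha,\beta\in\N$ and $m\in\cI_k$,
\[
|\partial_x^\alpha\partial_y^\beta h_t^{k,m}(x,y)|\lesssim
\frac{t^{-(k+1)/2}e^{-(x-y)^2/8t}}{(\sqrt t\wedge x)^\alpha(\sqrt t\wedge y)^\beta}
\Big(\frac{xy}{t+xy}\Big)^{\gamma}.
\]
\end{lem}

\begin{proof}
Weber's formula $p_t(x,y)=\frac{\sqrt{xy}}{2t}e^{-(x^2+y^2)/4t}I_\nu(\frac{xy}{2t})$
and Poisson's integral for $I_\nu$ \cite[\S\S13.31, 3.71]{W} show that
$p_t=(xy)^\gamma w_t$, where
\begin{equation}\label{eq:poisson}
w_t(x,y)=C_\nu\int_0^\pi t^{-\gamma-1/2}e^{-|z|^2/4}\sin^{2\nu}\omega\,d\omega,
\qquad z=\frac{x-ye^{i\omega}}{\sqrt t},\quad C_\nu>0.
\end{equation}
On functions of $z\in\R^2$, the operators $\sqrt t\,\partial_x$ and
$\sqrt t\,\partial_y$ act as derivatives along unit vectors, and
$t\partial_t$ acts as $-\frac12z\cdot\nabla$. Polynomials in $z$ are absorbed
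by $e^{-|z|^2/8}$. Moreover $t|z|^2=(x-y)^2+4xy\sin^2(\omega/2)$, and
splitting at $\omega=\pi/2$ shows that
\[
\int_0^\pi e^{-\lambda\sin^2(\omega/2)}\sin^{2\nu}\omega\,d\omega
\lesssim(1+\lambda)^{-\gamma},\qquad\lambda\ge0.
\]
Hence, for all $\alpha,\beta,j\in\N$,
\[
|\partial_x^\alpha\partial_y^\beta\partial_t^jw_t(x,y)|\lesssim
t^{-(1+\alpha+\beta+2j)/2}e^{-(x-y)^2/8t}(t+xy)^{-\gamma}.
\]
As $\delta_\nu=x^\gamma\partial_xx^{-\gamma}$, we have
$\delta_\nu^{k-2j}\partial_t^jp_t=(xy)^\gamma\partial_x^{k-2j}\partial_t^jw_t$.
Lemma~\ref{lem:rec}(ii) and Leibniz's rule finish the proof.
\end{proof}

\subsection{Arbitrary dimension}
The functions $\varphi^\nu$ and $h_t^{k,m}$ are tensor products. Therefore
\eqref{eq:expand} holds in every dimension, still with
$\sum_m|c_{k,m}|\le1$. For $\alpha\in\N^n$ and $\tau>0$ put
\[
F_\alpha(\tau,y)=\tau^{-n-\gamma}\big(\tau\wedge\rho(y)\big)^{\gamma-|\alpha|}.
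\]
Apply Lemma~\ref{lem:one} in each coordinate, together with
\[
\frac{x_jy_j}{t+x_jy_j}\le\Big(1\wedge\frac{y_j}{\sqrt t}\Big)
\Big(1+\frac{|x_j-y_j|}{\sqrt t}\Big).
\]
Since $\nu_j+1/2\ge\gamma$ for the index $j$ at which $y_j$ is smallest, we
obtain
\begin{equation}\label{eq:h}
|\partial_y^\alpha h_t^{k,m}(x,y)|+|\partial_y^\alpha h_t^{k,m}(y,x)|
\lesssim t^{-|k|/2}e^{-|x-y|^2/16t}F_\alpha(\sqrt t,y).
\end{equation}
In particular,
\begin{equation}\label{eq:gauss}
|p_t(x,y)|\lesssim t^{-n/2}e^{-|x-y|^2/16t}.
\end{equation}
So $\cM_\nu f\lesssim\cM_{HL}f$, and $\cM_\nu$ is bounded on $L^2$ for every
$\nu\in(-1/2,\infty)^n$.

For $k\in\N^n$ and $m\in\cI_k$, define a contraction of $L^2(\Rp)$ by
\[
T=T_{k,m}=\cH_{\nu+m}\,\frac{\xi^k}{|\xi|^{|k|}}\,\cH_\nu .
\]
Note that $T_{0,0}$ is the identity, and that
$e^{-t\Delta_{\nu+m}}T=Te^{-t\Delta_\nu}$. For $t>0$ let
$K_t(x,y)=K_t^{k,m}(x,y)$ be the kernel of this last operator. Its adjoint
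$e^{-t\Delta_\nu}T^*$ has kernel $K_t(y,x)$. If $k=0$, then $K_t=p_t$. If
$k\ne0$, the identity
$\Gamma(|k|/2)|\xi|^{-|k|}=\int_0^\infty u^{|k|/2-1}e^{-u|\xi|^2}du$ and
Fubini's theorem give
\begin{equation}\label{eq:K}
K_t(x,y)=\frac1{\Gamma(|k|/2)}\int_0^\infty u^{|k|/2-1}h^{k,m}_{t+u}(x,y)\,du .
\end{equation}
For $k\neq0$ and $x\ne y$, we also use \eqref{eq:K} to define $K_0(x,y)$.

\begin{prop}\label{prop:K}
Let $K(x,y)$ stand for $K_t(x,y)$ or $K_t(y,x)$. The following hold uniformly
in $t$, with $t=0$ allowed when $k\ne0$.
\begin{enumerate}[\rm(i)]
\item $|\partial_y^\alpha K(x,y)|\lesssim F_\alpha(|x-y|,y)$ for $x\ne y$.
\item Let $N\in\N$, $\theta=\gamma\wedge(N+1)$, $B=B(x_0,r)$ and
$|x-x_0|\ge2r$. There is a polynomial $P$ of degree at most $N$, equal to $0$
if $B$ is large, such that
\[
|K(x,y)-P(y)|\lesssim\frac{r^\theta}{|x-x_0|^{n+\theta}}
\qquad(y\in\Rp,\ |y-x_0|\le r).
\]
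\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $d=|x-y|$. As a function of $\tau$, $\tau^nF_\alpha(\tau,y)$ is
nonincreasing and $\tau^{n+\gamma+|\alpha|}F_\alpha(\tau,y)$ is nondecreasing.
Use the first fact for $t\ge d^2$ and the second for $t\le d^2$. It follows
that the right side of \eqref{eq:h} is at most a constant times
\begin{equation}\label{eq:major}
d^n(d^2+t)^{-(n+|k|)/2}F_\alpha(d,y).
\end{equation}
This settles $k=0$. For $k\ne0$, insert \eqref{eq:major}, which decreases in
$t$, into \eqref{eq:K}. The integral
$\int_0^\infty u^{|k|/2-1}d^n(d^2+u)^{-(n+|k|)/2}du$ is finite and
independent of $d$, so (i) follows.

(ii) Now let $d=|x-x_0|$, so that $|x-y|\sim d$. If $B$ is large, then
$\rho(y)\le2r$, and (i) gives
$|K(x,y)|\lesssim(r/d)^\gamma d^{-n}\le(r/d)^\theta d^{-n}$. If $B$ is small,
then $\rho\sim\rho(x_0)$ on $\overline B$. Let $P$ be the Taylor polynomial of
degree $N$ of $K(x,\cdot)$ at $x_0$, and let $\sigma=d\wedge\rho(x_0)$. Since
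$r\le\sigma\le d$, (i) bounds the remainder by a constant times
\[
(r/\sigma)^{N+1}(\sigma/d)^\gamma d^{-n}\le(r/d)^\theta d^{-n}.\qedhere
\]
\end{proof}

\section{Hardy spaces and duality}

Fix $\phi\in C_c^\infty(\R^n)$ supported in the unit ball, with $\int\phi=1$.
Let $\phi_r=r^{-n}\phi(\cdot/r)$ and
$\|F\|_{H^p(\R^n)}=\|\sup_{r>0}|\phi_r*F|\|_{L^p(\R^n)}$. The letter $Q$
denotes a Euclidean ball of $\R^n$. We use two classical facts, valid for
$0<p\le1$.

\begin{enumerate}
\item[(E1)] Every $F\in L^2(\R^n)\cap H^p(\R^n)$ is a sum $\sum\lambda_ja_j$,
convergent in $L^2$, with
$\|(\lambda_j)\|_{\ell^p}\lesssim\|F\|_{H^p(\R^n)}$. Here $a_j$ is supported
in some $Q_j$, satisfies $|a_j|\le|Q_j|^{-1/p}$, and has vanishing moments up
to order $\lfloor s\rfloor$. See \cite[Ch.~III, \S2]{St}, and \cite{Ro} for
the convergence in $L^2$.
\item[(E2)] Let $M\ge\lfloor s\rfloor$ and $G\in L^2_{\rm loc}(\R^n)$. If
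$F\in L^2(\R^n)$ has compact support and vanishing moments up to order $M$,
then
\[
\Big|\int FG\Big|\lesssim\|F\|_{H^p(\R^n)}\,
\sup_Q\inf_{\deg P\le M}\frac{\|G-P\|_{L^2(Q)}}{|Q|^{s/n+1/2}}.
\]
See \cite{TW} or \cite[Ch.~5]{FS}.
\end{enumerate}
To pass between $\R^n$ and $\Rp$ we need one geometric remark.
\begin{enumerate}
\item[(G)] If $Q$ meets $\Rp$, then either $Q\subset\Rp$, or $Q\cap\Rp$ lies
in a large ball $B$ with $|B|\sim|Q|$.
\end{enumerate}
Indeed, if $Q\not\subset\Rp$ has radius $r$ and $x_0\in Q\cap\Rp$, then
$\rho(x_0)<2r$, and $B=B(x_0,2r)$ will do.

\subsection{The atomic characterization}
There are two estimates, one for each inclusion.

\begin{prop}\label{prop:atoms}
Let $\frac n{n+\gamma}<p\le1$, $k\in\N^n$, $m\in\cI_k$ and $T=T_{k,m}$.
Suppose that $a\in L^2$ is supported in a ball $B$, and that its moments up to
order $\lfloor s\rfloor$ vanish if $B$ is small. Then
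\begin{equation}\label{eq:atom}
\|\cM_{\nu+m}Ta\|_p+\|\cM_\nu T^*a\|_p\lesssim|B|^{1/p-1/2}\|a\|_2 .
\end{equation}
Consequently, for $f\in\mathbb H^p_\rho$,
\begin{equation}\label{eq:sum}
\|\cM_{\nu+m}Tf\|_p+\|\cM_\nu T^*f\|_p\lesssim\|f\|_{H^p_\rho}.
\end{equation}
\end{prop}

\begin{proof}
Let $B=B(x_0,r)$. On $B(x_0,2r)$, use H\"older's inequality and the $L^2$
boundedness of $T$ and of the maximal operators. For $|x-x_0|\ge2r$, apply
Proposition~\ref{prop:K}(ii) with $N=\lfloor s\rfloor$. Whether $B$ is small
or large, $\int Pa=0$. Hence
\[
\cM_{\nu+m}Ta(x)+\cM_\nu T^*a(x)\lesssim
\frac{r^\theta}{|x-x_0|^{n+\theta}}\,|B|^{1/2}\|a\|_2 .
\]
Since $\theta=\gamma\wedge(\lfloor s\rfloor+1)>s$, we have $(n+\theta)p>n$,
and integration gives \eqref{eq:atom}.

If $f=\sum\lambda_ja_j$ in $L^2$, then
$\cM_{\nu+m}Tf\le\sum|\lambda_j|\cM_{\nu+m}Ta_j$ pointwise, because the heat
kernel is square integrable in each variable. The same holds for
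$\cM_\nu T^*f$. Taking $p$-th powers and integrating gives \eqref{eq:sum}.
\end{proof}

\begin{prop}\label{prop:ext}
Let $0<p\le1$ and $M\in\N$. There is a linear map
$E:L^2(\Rp)\to L^2(\R^n)$ such that $Ef=f$ on $\Rp$ and
\[
\|Ef\|_{H^p(\R^n)}\lesssim\|\cM_\nu f\|_p .
\]
If $f$ has bounded support, then $Ef$ has compact support and vanishing
moments up to order $M$.
\end{prop}

\begin{proof}
Fix $0<q<p$, $A>n/q$, and an integer $L$ with $2L>\max\{A,M\}$. Write
$f_t=e^{-t\Delta_\nu}f$ and $\langle f,g\rangle=\int_{\Rp}fg$.

\medskip
\noindent\textbf{Step 1: a larger maximal function.}
For $x\in\R^n$ put $\Lambda_t(y)=1+|x-y|/\sqrt t$ and
\[
f^*(x)=\sup_{t>0,\ y\in\Rp}|f_t(y)|\,\Lambda_t(y)^{-A}.
\]
We claim that
\begin{equation}\label{eq:peetre}
\|f^*\|_{L^p(\R^n)}\lesssim\|\cM_\nu f\|_p .
\end{equation}
From \eqref{eq:gauss} and $\Lambda_t(z)\le\Lambda_t(y)(1+|y-z|/\sqrt t)$ we
get, for every $v\in L^2(\Rp)$,
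\[
|e^{-t\Delta_\nu}v(y)|\,\Lambda_t(y)^{-A}\lesssim
t^{-n/2}\int_{\Rp}|v(z)|\,\Lambda_t(z)^{-A}\,dz .
\]
The choice $v=f$ shows that $f^*\lesssim\cM_{HL}f<\infty$ almost everywhere.
Now choose $v=f_t$, so that $e^{-t\Delta_\nu}v=f_{2t}$. We have
$\Lambda_{2t}\sim\Lambda_t$ and
$|f_t|\Lambda_t^{-A}\le f^*(x)^{1-q}(\cM_\nu f)^q\Lambda_t^{-Aq}$. As $Aq>n$,
\[
f^*(x)\lesssim f^*(x)^{1-q}\,\cM_{HL}\big[(\cM_\nu f)^q\big](x).
\]
Cancel $f^*(x)^{1-q}$ and use the boundedness of $\cM_{HL}$ on $L^{p/q}$ to
obtain \eqref{eq:peetre}.

\medskip
\noindent\textbf{Step 2: Taylor's formula in time.}
Let $\psi\in C_c^\infty(\R^n)$ satisfy
\begin{equation}\label{eq:flat}
\partial_j^l\psi=0\quad\text{on }\{y_j=0\},\qquad 1\le j\le n,\quad 0\le l<2L.
\end{equation}
Taylor's formula in each variable in turn gives
$|y^{-\beta}\partial^\alpha\psi(y)|\le\|\partial^{\alpha+\beta}\psi\|_\infty$
on $\Rp$ whenever $|\alpha|+|\beta|\le2L$. Let $\psi_l$ be the result of
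applying the differential expression $\Delta_\nu$ to $\psi$ exactly $l$ times
on $\Rp$. It is a linear combination of the functions
$y^{-\beta}\partial^\alpha\psi$ with $|\alpha|+|\beta|=2l$. Hence
\begin{equation}\label{eq:psil}
\supp\psi_l\subset\supp\psi,\qquad
\|\psi_l\|_\infty\lesssim\max_{|\alpha|=2l}\|\partial^\alpha\psi\|_\infty,
\qquad 0\le l\le L.
\end{equation}
For $l<L$, the same bound shows that $\psi_l=O(y_j^2)$ and
$\partial_j\psi_l=O(y_j)$. On the other hand, $\varphi^\nu(\xi,y)$ and
$y_j\partial_{y_j}\varphi^\nu(\xi,y)$ stay bounded as $y_j\to0$. So
integration by parts produces no boundary terms, and
$\cH_\nu\psi_{l+1}=|\xi|^2\cH_\nu\psi_l$.

It follows that $t\mapsto\langle f_t,\psi\rangle$ is of class $C^L$ on
$[0,\infty)$, with $l$-th derivative $(-1)^l\langle f_t,\psi_l\rangle$.
Expanding about $t=r^2$ and evaluating at $t=0$, we find that for all $r>0$
\begin{equation}\label{eq:taylor}
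\langle f,\psi\rangle=\sum_{l=0}^{L-1}\frac{r^{2l}}{l!}\langle f_{r^2},\psi_l\rangle
+\frac1{(L-1)!}\int_0^{r^2}t^{L-1}\langle f_t,\psi_L\rangle\,dt .
\end{equation}

\medskip
\noindent\textbf{Step 3: reflection.}
Put $b_0=e_0=1$, and $b_i=-i$ for $1\le i\le2L$. Solving a Vandermonde
system, choose real numbers $e_1,\dots,e_{2L}$ with
\begin{equation}\label{eq:vander}
\sum_{i=0}^{2L}e_ib_i^l=0,\qquad 0\le l<2L.
\end{equation}
For a multi-index $I=(i_1,\dots,i_n)\in\{0,\dots,2L\}^n$ let
$e_I=e_{i_1}\cdots e_{i_n}$ and
$D_I=\operatorname{diag}(b_{i_1},\dots,b_{i_n})$. With $f$ extended by zero,
define
\[
Ef(x)=\sum_I\frac{e_I}{|\det D_I|}f(D_I^{-1}x),\qquad
S\Phi(y)=\sum_Ie_I\Phi(D_Iy).
\]
On $\Rp$ only the term $I=0$ contributes to $Ef$, so $Ef=f$ there. A change
of variables gives $\int_{\R^n}Ef\cdot\Phi=\langle f,S\Phi\rangle$. By
\eqref{eq:vander}, $S$ annihilates the polynomials of degree at most $M$,
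which proves the last assertion of the proposition. Also by
\eqref{eq:vander}, $S\Phi$ satisfies \eqref{eq:flat} for every
$\Phi\in C_c^\infty(\R^n)$: on $\{y_j=0\}$ the point $D_Iy$ does not depend
on $i_j$.

Fix $x\in\R^n$ and $r>0$, and take $\psi=S[\phi_r(x-\cdot)]$. Then
$\phi_r*Ef(x)=\langle f,\psi\rangle$ and
$\|\partial^\alpha\psi\|_\infty\lesssim r^{-n-|\alpha|}$. Since
$\|D_I^{-1}\|\le1$, each point of $\supp\psi$ is within distance $r$ of one
of the points $D_I^{-1}x$. By \eqref{eq:psil} and the definition of $f^*$,
\[
|\langle f_t,\psi_l\rangle|\lesssim
r^{-2l}\Big(\frac r{\sqrt t}\Big)^A\sum_If^*(D_I^{-1}x),
\qquad 0<t\le r^2,\quad 0\le l\le L.
\]
Insert this in \eqref{eq:taylor}. The integral converges because $2L>A$, and
we arrive at
\[
\sup_{r>0}|\phi_r*Ef(x)|\lesssim\sum_If^*(D_I^{-1}x).
\]
Together with \eqref{eq:peetre}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
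By \eqref{eq:sum} with $k=m=0$, we have
$\|\cM_\nu f\|_p\lesssim\|f\|_{H^p_\rho}$ for $f\in\mathbb H^p_\rho$.
Conversely, let $f\in\mathbb H^p_{\Delta_\nu}$. Decompose $Ef$ by (E1) and
restrict the series to $\Rp$. By (G), each restricted atom is a bounded
multiple of a $(p,\rho)$-atom. Hence $f\in\mathbb H^p_\rho$ and
$\|f\|_{H^p_\rho}\lesssim\|Ef\|_{H^p(\R^n)}\lesssim\|\cM_\nu f\|_p$. Thus
$\mathbb H^p_\rho=\mathbb H^p_{\Delta_\nu}$ with equivalent quasi-norms, and
the completions agree.
\end{proof}

\subsection{The dual space}
Let $L^2_b$ be the space of functions in $L^2(\Rp)$ with bounded support.
Every bounded subset of $\Rp$ lies in a large ball, so
$L^2_b\subset\mathbb H^p_{\Delta_\nu}$ by \eqref{eq:atom} with $k=m=0$. As
$L^2_b$ contains the finite sums of atoms, it is dense in
$H^p_{\Delta_\nu}=H^p_\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $g\in BMO^{s,M}_\rho$, and let $G$ be its extension by zero. By (G), the
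supremum in (E2) is at most $C\|g\|_{BMO^{s,M}_\rho}$: take $P=P^M_Qg$ if $Q$
is a small ball of $\Rp$, and $P=0$ otherwise. For $f\in L^2_b$,
Proposition~\ref{prop:ext} and (E2) give
\[
\Big|\int_{\Rp}fg\Big|=\Big|\int_{\R^n}Ef\cdot G\Big|
\lesssim\|\cM_\nu f\|_p\,\|g\|_{BMO^{s,M}_\rho}.
\]
So $g$ defines a unique bounded functional $\ell_g$ on $H^p_{\Delta_\nu}$.

Conversely, let $\ell\in(H^p_{\Delta_\nu})^*$. Since $1/p-1/2=s/n+1/2$, the
estimate \eqref{eq:atom} with $k=m=0$ yields
\begin{equation}\label{eq:ell}
|\ell(a)|\lesssim\|\ell\|\,|B|^{s/n+1/2}\|a\|_2
\end{equation}
for all $a$ and $B$ as in Proposition~\ref{prop:atoms}. Apply the Riesz
representation theorem on an increasing sequence of large balls exhausting
$\Rp$. This gives a unique function $g$, square integrable on bounded sets,
with $\ell(f)=\int fg$ for $f\in L^2_b$. In \eqref{eq:ell} take
$a=\overline g\chi_B$ if $B$ is large, and
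$a=\overline{(g-P^M_Bg)}\chi_B$ if $B$ is small. In both cases
$\ell(a)=\|a\|_2^2$. Therefore $\|g\|_{BMO^{s,M}_\rho}\lesssim\|\ell\|$, and
$\ell=\ell_g$.
\end{proof}

\section{Boundedness of the Riesz transforms}

Let $k\ne0$. If $\cH_\nu f\in C_c^\infty(\Rp)$, then
\[
\Delta_\nu^{-|k|/2}f(x)=\int_{\Rp}\varphi^\nu(x,\xi)|\xi|^{-|k|}\cH_\nu f(\xi)\,d\xi .
\]
Differentiating under the integral sign and using \eqref{eq:expand}, we
obtain
\begin{equation}\label{eq:R}
R_k=\sum_{m\in\cI_k}c_{k,m}T_{k,m},\qquad\sum_{m\in\cI_k}|c_{k,m}|\le1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:CZ}]
By \eqref{eq:R}, $R_k$ extends to a contraction of $L^2(\Rp)$. Let
$f\in L^2_b$ and let $t\to0$. Then $e^{-t\Delta_{\nu+m}}T_{k,m}f\to T_{k,m}f$
in $L^2$. For $x\notin\supp f$, dominated convergence, justified by
\eqref{eq:K} and \eqref{eq:major}, gives
$\int K^{k,m}_t(x,y)f(y)\,dy\to\int K^{k,m}_0(x,y)f(y)\,dy$. Hence the kernel
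of $R_k$ is
\[
R_k(x,y)=\sum_{m\in\cI_k}c_{k,m}K_0^{k,m}(x,y)
=\frac1{\Gamma(|k|/2)}\int_0^\infty u^{|k|/2-1}\delta_\nu^kp_u(x,y)\,du .
\]
The size estimate is Proposition~\ref{prop:K}(i) with $\alpha=0$, and the
polynomial approximation is Proposition~\ref{prop:K}(ii). For
\eqref{eq:holder}, use the latter with $N=0$, $x_0=y$ and $r=|y-y'|$, and
compare the values at $y$ and at $y'$ with the constant $P$.
\end{proof}

\begin{rem}\label{rem:exponent}
An exponent greater than $1$ in \eqref{eq:holder} would make $R_k(x,\cdot)$
locally constant away from $x$. This already fails for $n=k=1$, whatever
$\nu$ is. Indeed, \eqref{eq:poisson} shows that
$\delta_\nu p_t=(xy)^\gamma\partial_xw_t<0$ for $y<x$. Thus $R_1(x,y)<0$ on
$0<y<x$, while $R_1(x,y)\to0$ as $y\to0$ by Proposition~\ref{prop:K}(i).
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
(i) Let $f\in\mathbb H^p_\rho$ and $T=T_{k,m}$. Replacing $\nu$ by $\nu+m$
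does not decrease $\gamma$, so Theorem~\ref{thm:hardy} applies to both
indices. By \eqref{eq:sum}, $Tf$ and $T^*f$ belong to $\mathbb H^p_\rho$, and
\[
\|Tf\|_{H^p_\rho}+\|T^*f\|_{H^p_\rho}\lesssim
\|\cM_{\nu+m}Tf\|_p+\|\cM_\nu T^*f\|_p\lesssim\|f\|_{H^p_\rho}.
\]
In view of \eqref{eq:R}, both $R_k$ and $R_k^*$ extend boundedly to
$H^p_\rho$.

(ii) As in \cite{B}, $R_k$ acts on $BMO^s_\rho$ by duality: $R_kg$ is the
function representing the functional $f\mapsto\ell_g(R_k^*f)$. By
Theorem~\ref{thm:dual} and the bound for $R_k^*$ just proved,
$\|R_kg\|_{BMO^s_\rho}\lesssim\|g\|_{BMO^s_\rho}$. This definition agrees with
the earlier one when $g$ also belongs to $L^2$. In that case
$\ell_g(v)=\int vg$ for all $v\in\mathbb H^p_\rho$, because an atomic series
for $v$ converges both in $L^2$ and in $H^p_\rho$.
\end{proof}

\end{document}
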